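\documentclass{amsart}
\usepackage[left=3.5cm, right=3.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ex}{ex}

\title[An elementary lower bound on non-random fluctuations]{An elementary lower bound on non-random fluctuations in planar first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In planar first passage percolation, Ha{\ss}ler showed that the non-random fluctuations at distance $n$ are at least of order $\sqrt{\log n}$, using the quantitative solution of the BKS midpoint problem and a Mermin--Wagner type estimate. We give a short, self-contained proof that needs neither. It yields the stronger bound $\log n$ in all directions, for every atomless weight distribution with a finite second moment, and makes no assumption on the limit shape.
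\end{abstract}

\maketitle

\section{Introduction}

In first passage percolation, a model due to Hammersley and Welsh \cite{HW}, the edges of $\Z^2$ carry independent weights $\omega_e$ with a common law $\nu$ on $[0,\infty)$. The \emph{passage time} $T(p)$ of a path $p$ is its total weight, and $T(x,y)$ is the infimum of $T(p)$ over paths from $x$ to $y$. If $\nu$ has a finite mean, the sequence $\E T(0,mx)$ is subadditive, and the \emph{time constant} is
\[
\mu(x)=\lim_{m\to\infty}\frac{\E T(0,mx)}{m}=\inf_{m\ge1}\frac{\E T(0,mx)}{m}.
\]
The error $T(0,x)-\mu(x)$ is the sum of the random fluctuation $T(0,x)-\E T(0,x)$ and the \emph{non-random fluctuation}
\[
\Delta(x)=\E T(0,x)-\mu(x)\ge 0 .
\]

Both parts are predicted to have order $|x|^{1/3}$. For the random part, lower bounds of order $\sqrt{\log|x|}$ are due to Newman and Piza \cite{NP} and to Damron, Hanson, Houdr\'e and Xu \cite{DHHX}. For the non-random part, following work of Kesten \cite{K93} and of Auffinger, Damron and Hanson \cite{ADH}, Nakajima \cite{Nak} proved that $\Delta(x)$ is bounded away from zero. He also showed that on $\Z^d$ it grows at least like $(\log\log|x|)^{1/d}$ along certain sequences. Ha{\ss}ler \cite{Has} then proved that in the plane
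\begin{equation}\label{eq:hassler}
\Delta(x)\ge c\sqrt{\log|x|}\qquad\text{for all }x\in\Z^2\setminus\{0\}.
\end{equation}
His theorem applies to absolutely continuous $\nu$ in two cases: (A1) $\nu$ has an exponential moment and the limit shape is not a polygon with at most $40$ sides; (A2) $\nu$ is supported on a certain short interval $[1,1+\varepsilon]$ and its variance is not too small. The main input is the power-law bound of Dembin, Elboim and Peled \cite{DEP1} in the midpoint problem, which rests on their coalescence theorem for geodesics. The proof also uses their Mermin--Wagner type lemma and large deviation estimates.

\subsection{Main result}

We prove \eqref{eq:hassler} without these tools. The only outside results needed are the inequalities of Bessel and Efron--Stein, and the argument gives more.

\begin{maintheorem}
Let $\nu$ be an atomless probability measure on $[0,\infty)$ with a finite second moment. Then there is $c>0$ such that
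\[
\E T(0,x)-\mu(x)\ge c\log|x|\qquad\text{for all }x\in\Z^2\setminus\{0\}.
\]
\end{maintheorem}

This contains the theorem of \cite{Has}. Indeed, an absolutely continuous law has no atoms, each of (A1) and (A2) gives a finite second moment, and $\log|x|\ge\sqrt{\log 2}\,\sqrt{\log|x|}$ for every $x\in\Z^2\setminus\{0\}$.

\subsection{Idea of the proof}

The proof in \cite{Has} needs to know that a geodesic avoids one specific point, its midpoint. It is much easier to show that a geodesic cannot favor \emph{many} prescribed points, and we reduce the theorem to a statement of this kind.

Suppose that $\Delta(x)$ is small. Then a chain of boundedly many geodesics through $\dots,v-x,v,v+x,\dots$ is nearly optimal, for any $v$. For two geodesics this is Nakajima's observation \cite[eq.~(3.1)]{Nak}, which is also the starting point of \cite{Has}. Fix one such chain, with endpoints $a$ and $b$, and in a given column let $z$ be the vertex at its median height. The chain has finite range of dependence, so with probability at least $1/8$ it passes below $z$ and above the two points $z\pm mx$, for a suitable constant $m$. It must then meet the chain through $z$ both before and after $z$. By switching chains, we can travel from $a$ to $b$ via $z$ at an extra cost of only $O(\Delta(x))$.

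Lowering $O(\Delta(x)+1)$ weights near $z$ now decreases $T(a,b)$, so the weights near $z$ have influence at least $e^{-C(\Delta(x)+1)}$ on $T(a,b)$. There are order $|x|$ columns, but Bessel's inequality bounds the sum of the squared influences by roughly $\sqrt{|x|}$. Hence $\Delta(x)\ge c\log|x|$.

Switching between planar paths that are forced to cross is a familiar device, see \cite{AW}, and the lemmas of Section~\ref{sec:aux} adapt known arguments, credited there. The new step is the use of the median vertices.

\subsection{Outlook}

Planarity is essential only in Claim~\ref{cl:median}, for which we know no substitute in higher dimensions. The logarithm reflects the exponential cost of the modification in Lemma~\ref{lem:lower}, so a power of $|x|$ would require a further idea. We obtain nothing new about the random fluctuations.

\subsection{Notation}

The constants $c,C>0$ depend only on $\nu$ and may change from line to line. We write $|x|$ for the $\ell_1$ norm, $e_1,e_2$ for the unit vectors, and $\Lambda(k)=[-k,k]^2\cap\Z^2$. \emph{Column} $j$ is the set $\{j\}\times\Z$.

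Paths may repeat vertices and edges. Both the time $T(p)$ and the number of edges $|p|$ are counted with multiplicity. The \emph{excess} of a path $p$ from $a$ to $b$, and the cost of a \emph{detour} through $z$, are the nonnegative quantities
\[
\ex(p)=T(p)-T(a,b),\qquad D(a,z,b)=T(a,z)+T(z,b)-T(a,b).
\]
Since $\nu$ is atomless, distinct self-avoiding paths from $a$ to $b$ almost surely have distinct times. The fastest one is the geodesic $\gamma(a,b)$; it exists by Lemma~\ref{lem:basic}. Again because $\nu$ is atomless, we can fix $0<\alpha<\beta$ with
\[
\nu([0,\alpha])=2^{-9},\qquad \nu([0,\beta])=2^{-8}.
\]
We put $\delta=(\beta-\alpha)/2$ and call an edge \emph{heavy} if its weight exceeds $\beta$.

\section{Some auxiliary results}\label{sec:aux}

The first lemma collects standard facts that go back to Kesten \cite{K86,K93}. We include the proof. It uses the Efron--Stein inequality \cite[Theorem~3.1]{BLM}, which extends to countably many variables by martingale convergence: if $Y\in L^2$ is a function of the weights and $Y^e$ is its value after $\omega_e$ is replaced by an independent copy $\omega_e'$, then $\Var Y\le\sum_e\E[(Y^e-Y)_+^2]$.

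Let $L(v)$ be the supremum of all $k\ge0$ such that some self-avoiding path with $k$ edges starting at $v$ has at most $k/2$ heavy edges.

\begin{lemma}[basic estimates]\label{lem:basic}
We have $\Prob(L(v)\ge k)\le 2^{1-k}$ for all $k\ge1$. Geodesics exist almost surely, and for $a\ne b$,
\[
\E\big[|\gamma(a,b)|^2\big]\le C|a-b|^2,\qquad \Var T(a,b)\le C|a-b|.
\]
\end{lemma}

\begin{proof}
Take a union bound over the path and its set of non-heavy edges. A path with exactly $k$ edges as in the definition of $L(v)$ exists with probability at most $4^k\,2^k\,(2^{-8})^{k/2}=2^{-k}$. Summing over the lengths gives the first statement.

Every self-avoiding path $p$ from $a$ satisfies $|p|\le L(a)+2T(p)/\beta$. So only finitely many have time below a given bound, and geodesics exist. Since $T(a,b)$ is at most the sum of $|a-b|$ fixed weights, we have $\|T(a,b)\|_2\le C|a-b|$, and taking $p=\gamma(a,b)$ gives the length bound.

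Finally, resampling $\omega_e$ increases $T(a,b)$ by at most $\omega'_e\one_{\{e\in\gamma(a,b)\}}$. Efron--Stein therefore gives $\Var T(a,b)\le C\,\E|\gamma(a,b)|\le C|a-b|$.
\end{proof}

Next, a vertex that is often cheap to visit influences the passage time. This is a resampling argument in the manner of van den Berg and Kesten \cite{BK}. Nakajima \cite[Section~2]{Nak} applied it to cheap detours by lowering all weights in a ball. We lower them along one path only.

\begin{lemma}[cheap detours have influence]\label{lem:lower}
Let $k\ge6$ be an integer, and let $a,z,b\in\Z^2$ satisfy $|z-b|\ge k$ and
\[
\Prob\big(D(a,z,b)\le \delta k-1\big)\ge 1/16 .
\]
Then some event $A$, determined by the weights in $z+\Lambda(k)$, has $|\Cov(T(a,b),\one_A)|\ge 2^{-12k}$.
\end{lemma}

\begin{proof}
We have $\Prob(L(z)\ge k)\le1/32$, and there are at most $4^k$ possibilities for the first $k$ steps of $\gamma(z,b)$. Hence there is a deterministic self-avoiding path $p$ with $k$ edges such that the event
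\[
F=\{D(a,z,b)\le\delta k-1,\ \ L(z)<k,\ \ \gamma(z,b)\text{ begins with }p\}
\]
has probability at least $4^{-k}/32\ge 2^{-3k}$. Let $A$ be the event that all weights on $p$ are at most $\alpha$, so that $\Prob(A)=2^{-9k}$.

Obtain $\tilde\omega$ from $\omega$ by replacing each weight on $p$ that exceeds $\alpha$ with an independent sample from $\nu$ conditioned on $[0,\alpha]$. Then $\tilde\omega$ has the law of $\omega$ conditioned on $A$, and its passage times satisfy $\tilde T\le T$. If $\omega\in F$, more than $k/2$ edges of $p$ are heavy, and each of them is lowered by at least $2\delta$. In that case
\[
\tilde T(a,b)\le T(a,z)+T(z,b)-\delta k\le T(a,b)-1 .
\]
Therefore
\[
-\Cov(T(a,b),\one_A)=\Prob(A)\,\E\big[T(a,b)-\tilde T(a,b)\big]\ge\Prob(A)\Prob(F)\ge2^{-12k}.\qedhere
\]
\end{proof}

The last lemma says that few places can have a large influence, because shifting both endpoints slightly has little effect on $T(a,b)$. This principle underlies the bound on transversal fluctuations by Licea, Newman and Piza \cite{LNP}, which builds on Wehr and Aizenman \cite{WA}. Dembin, Elboim and Peled \cite{DEP2} used it to count influential edges. When influence is measured by covariance, the proof is a telescoping sum.

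\begin{lemma}[few places have influence]\label{lem:upper}
Let $k\ge1$ be an integer, and let $z_1,\dots,z_N$ be vertices whose first coordinates differ pairwise by at least $2k+1$. Let $A_j$ be an event determined by the weights in $z_j+\Lambda(k)$. Then for all $a\neq b$,
\[
\sum_{j=1}^N\Cov(T(a,b),\one_{A_j})^2\le Ck\sqrt{|a-b|}.
\]
\end{lemma}

\begin{proof}
Put $h=(2k+1)e_2$, and for $i\ge0$ let $A_{j,i}$ be the translate of $A_j$ by $ih$. These events depend on disjoint boxes, so their centered indicators are orthogonal in $L^2$, with norms at most $1$. By Bessel's inequality,
\begin{equation}\label{eq:bessel}
\sum_{j,i}\Cov(Y,\one_{A_{j,i}})^2\le\Var Y\qquad\text{for all }Y\in L^2 .
\end{equation}
Let $U=T(a,b)$, $V=T(a-h,b-h)$ and $q_{j,i}=\Cov(U,\one_{A_{j,i}})$. Then $q_{j,i}\to0$ as $i\to\infty$ by \eqref{eq:bessel}, and $q_{j,i+1}=\Cov(V,\one_{A_{j,i}})$ by translation invariance. Using Cauchy--Schwarz and \eqref{eq:bessel}, we get
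\begin{align*}
\sum_j q_{j,0}^2=\sum_{j,i}\big(q_{j,i}^2-q_{j,i+1}^2\big)
&=\sum_{j,i}\Cov(U-V,\one_{A_{j,i}})\Cov(U+V,\one_{A_{j,i}})\\
&\le\sqrt{\Var(U-V)\Var(U+V)} .
\end{align*}
Since $|U-V|\le T(a,a-h)+T(b,b-h)$, the first variance is at most $Ck^2$. The second is at most $4\Var U\le C|a-b|$ by Lemma~\ref{lem:basic}.
\end{proof}

\section{Proof of main result}

By the symmetries of the lattice we may assume that $x=(n,n')$ with $n\ge1$ and $|n'|\le n$. Let $K\ge2$ be an integer, to be fixed in Claim~\ref{cl:chain}.

For $v\in\Z^2$, let $\pi(v)$ be the fastest self-avoiding path from $v$ to $v+x$ among those with at most $Kn$ edges. There are such paths because $|x|\le 2n$. The path $\pi(v)$ lies in $v+\Lambda(Kn)$ and is determined by the weights in that box. The \emph{chain} $\Gamma(v,m)$ is the concatenation of the pieces $\pi(v+rx)$ for $-m\le r<m$. It runs from $v-mx$ through $v$ to $v+mx$.

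\begin{claim}\label{cl:chain}
One can choose $K$, depending only on $\nu$, so that for all $v$ and all $1\le m\le7K$,
\[
\Prob\big(\ex(\Gamma(v,m))>1000K\Delta(x)\big)\le1/32 .
\]
\end{claim}

\begin{proof}
By Lemma~\ref{lem:basic} and Markov's inequality, a given piece fails to be a geodesic with probability at most $C/K^2$. There are at most $14K$ pieces, so for large $K$ they are all geodesics with probability at least $63/64$. In that case the excess of the chain equals
\[
X=\sum_{r=-m}^{m-1}T\big(v+rx,v+(r+1)x\big)-T(v-mx,v+mx).
\]
We always have $X\ge0$, and $\E T(0,2mx)\ge2m\mu(x)$ gives $\E X\le2m\Delta(x)\le14K\Delta(x)$. By Markov's inequality, $\Prob(X>1000K\Delta(x))\le1/64$. (If $\Delta(x)=0$, then $X=0$ almost surely.)
\end{proof}

Fix this $K$, and let $a=-7Kx$ and $b=7Kx$ be the endpoints of $\Gamma=\Gamma(0,7K)$.

\begin{claim}\label{cl:median}
Each column $j$ with $0\le j<n$ contains a deterministic vertex $z$ such that
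\[
\Prob\big(D(a,z,b)\le2000K\Delta(x)\big)\ge1/16 .
\]
\end{claim}

\begin{proof}
\emph{The two sides of $\Gamma$.} We use the even--odd rule. For a vertex $v$, let $H(v)=\{v-le_2:l\ge0\}$ be the half-column with top vertex $v$. Let $s(v)$ be the number of steps of $\Gamma$, in either direction, between $H(v)$ and $H(v+e_1)$. Call $v$ \emph{high} if $v\in\Gamma$ or $s(v)$ is odd, and \emph{low} if $v\in\Gamma$ or $s(v)$ is even.

Let $S$ be the strip of columns strictly between $a$ and $b$. If $u,v\in S$ are neighbors and neither lies on $\Gamma$, then $s(u)$ and $s(v)$ have the same parity. Indeed, for $v=u+e_2$ they are equal. For $v=u+e_1$, their sum is the number of times $\Gamma$ enters or leaves $H(v)$, which is even because $a,b\notin H(v)$. Consequently,
\begin{equation}\label{eq:sep}
\text{every path in $S$ between a low vertex and a high vertex meets $\Gamma$.}
\end{equation}

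\emph{The median.} The chain $\Gamma$ stays in a deterministic bounded set, and it steps between columns $j$ and $j+1$ an odd number of times. So vertices far up in column $j$ are always high, and vertices far down never are. Let $z$ be the lowest vertex in this column that is high with probability at least $1/2$. Whenever $z-e_2$ is not high, $z$ is low. Thus $z$ is also low with probability at least $1/2$.

\emph{Two crossings.} Let $w$ be one of the three vertices $z-5Kx$, $z$, $z+5Kx$, and let $i$ be its column. Whether $w$ is high, low or both is determined by the paths $\pi(rx)$ with $|rn-i|\le Kn$, since no other piece can reach column $i$. These indices satisfy $|r|\le 6K$, so all these paths are pieces of $\Gamma$. Hence the statuses of the three vertices have the same law, by translation invariance. They are also independent, because each depends only on the weights within $2Kn$ columns of its vertex, and the three columns are $5Kn$ apart.

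So, with probability at least $1/8$, the vertex $z$ is high and both vertices $z\pm5Kx$ are low. Suppose that this happens. The chain $\Gamma'=\Gamma(z,5K)$ stays in the columns from $-6Kn$ to $6Kn$, hence in $S$. By \eqref{eq:sep}, its half up to $z$ meets $\Gamma$ at some vertex $u$, and its half from $z$ onwards meets $\Gamma$ at some vertex $v$.

\emph{Switching chains.} Replacing the part of $\Gamma'$ from $u$ through $z$ to $v$ by a geodesic saves at most $\ex(\Gamma')$. Therefore
\[
T(u,z)+T(z,v)\le T(u,v)+\ex(\Gamma').
\]
This inequality is symmetric in $u$ and $v$, so we may assume that $\Gamma$ visits $u$ no later than $v$. Then
\[
T(a,u)+T(u,v)+T(v,b)\le T(\Gamma)=T(a,b)+\ex(\Gamma).
\]
Adding the two inequalities and using the triangle inequality gives
\[
D(a,z,b)\le\ex(\Gamma)+\ex(\Gamma').
\]
Together with Claim~\ref{cl:chain}, this shows that $D(a,z,b)\le2000K\Delta(x)$ with probability at least $1/8-2/32=1/16$.
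\end{proof}

It remains to play Lemma~\ref{lem:lower} against Lemma~\ref{lem:upper}. Let $n$ be so large that $k=\lfloor(\log_2n)/50\rfloor$ is at least $6$, and suppose that
\begin{equation}\label{eq:contra}
2000K\Delta(x)\le\delta k-1 .
\end{equation}
Apply Claim~\ref{cl:median} to each multiple $j$ of $2k+1$ in $[0,n)$. This gives at least $n/(2k+1)$ vertices $z$. Each has $|z-b|\ge n\ge k$, so by \eqref{eq:contra} it satisfies the hypotheses of Lemma~\ref{lem:lower}. Inserting the resulting events into Lemma~\ref{lem:upper}, we find
\[
\frac{n}{2k+1}\,2^{-24k}\le Ck\sqrt n .
\]
Since $2^{-24k}\ge n^{-24/50}$, this implies $n^{1/50}\le C(\log n)^2$, which is false for large $n$. Hence \eqref{eq:contra} fails once $n$ exceeds a constant depending only on $\nu$. As $n\le|x|\le2n$, we obtain $\Delta(x)\ge c\log|x|$ for all but finitely many $x$.

For each remaining $x\ne0$, subadditivity and $\mu(mx)=m\mu(x)$ give $m\Delta(x)\ge\Delta(mx)$, which is positive for large $m$. So $\Delta(x)>0$, and decreasing $c$ completes the proof. \qed

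\end{document}
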